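# Markov Jump Dynamics on the Macdonald Graph and Diagonalization of Its Generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov diagonalized the generator of a Markov jump dynamics on every branching graph of ideals that carries Kerov's $\mathfrak{sl}(2)$ operators. The Young graph with Macdonald $(q,t)$ edge multiplicities has no such operators, and neither does its Hall–Littlewood degeneration. We extend the diagonalization to both graphs.

We consider a reversible dynamics preserving the $(q,t)$-deformed $z$-measures. Our main result is an explicit spectral decomposition of its generator, for $0<q,t<1$ and all nondegenerate parameters for which the process does not explode. The Meixner eigenfunctions deform, but they cease to be complete. The missing part is an infinite family of bands of continuous spectrum, whose eigenfunctions and spectral densities we compute. The Hall–Littlewood case includes a dynamics on finite abelian $p$-groups preserving the Cohen–Lenstra measure.

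## 1. Introduction

### 1.1. Jump dynamics and Meixner functions

Borodin and Olshanski [BO06] attached to the $z$-measures on partitions a reversible Markov process which adds or removes one box at a time. Olshanski [Ols12] found an orthogonal eigenbasis of its generator, the Meixner symmetric functions. Petrov [Pet13] explained this by an $\mathfrak{sl}(2)$ structure. His main theorem gives an explicit orthogonal eigenbasis $\{\mathfrak M_\lambda\}$, with eigenvalues $-|\lambda|$, on every graph of ideals with Kerov's operators.

### 1.2. The Macdonald graph

The Young, Jack, Kingman and Schur graphs, to which that theorem applies, are all degenerations of the Young graph with Macdonald edge multiplicities. This graph itself, and its Hall–Littlewood degeneration, have no Kerov's operators [Pet13, §§9.2–9.3]. For them only the Plancherel measures were treated.

The natural goal is an analogue of the Meixner eigenbasis for the $(q,t)$-deformed $z$-measures. For the deformed dynamics considered here, no eigenbasis exists. We prove the complete spectral theorem that takes its place.

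### 1.3. Results

- We define a jump dynamics on the Macdonald graph which is reversible with respect to the $(q,t)$-deformed $z$-measure with parameters $z,z',\xi$. It is non-explosive if and only if $\xi zz'\le t$ (Proposition 2.3).

- Our main result (Theorem 5.1) diagonalizes the generator in this whole range, by an explicit unitary transform. The spectrum is a union of components labelled by pairs $(k,\nu)$. One may picture a Young diagram whose first $k$ rows have been replaced by points of the unit circle, followed by a partition $\nu$.

- The components with $k=0$ are eigenfunctions deforming the Meixner functions. Those with $k\ge1$ give continuous spectrum. The spectral gap is $(1-q)(1-\xi/q)$ if $\xi<q^2$, and $(1-\sqrt\xi)^2$ otherwise (Corollary 6.1).

- The theorem extends to the Hall–Littlewood graph when $z'=\bar z$ (Theorem 6.2). In the Jack limit the continuous spectrum moves to infinity and the formulas of [Pet13] reappear (§6.3).

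We make no claim about other graphs without Kerov's operators.

### 1.4. Related work

The closest results concern the degenerate values $z=t^N$, when diagrams have at most $N$ rows. The generator is then the lattice Ruijsenaars–Schneider operator with Morse term, which van Diejen and Emsiz [vDE16] diagonalized by Koornwinder polynomials for parameters in the unit disc. For the parameters needed here the orthogonality measure is partly discrete, and it is due to Stokman [Sto00].

We use these results and Okounkov's binomial formula [Oko98]. Our eigenfunctions are a version of Rains' lifted Koornwinder polynomials [Rai05]. Analytic continuation in the number of rows is the method of [BO06], [Ols12]. The new ingredients are the spectral measure for nondegenerate parameters and the proof of completeness, which is not accessible by analytic continuation.

Olshanski [Ols25] constructed Macdonald-level Markov processes from big $q$-Jacobi symmetric functions. They live on infinite particle configurations and have a polynomial eigenbasis. A recent development of the Jack case is [ZZ26].

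### 1.5. Organization of paper

In §2 we define the measures and the dynamics. In §3 we construct eigenfunctions, and in §4 the spectral measure. The main theorem is proved in §5, and §6 contains applications.

## 2. Measures and dynamics on the Macdonald graph

### 2.1. Notation

Until §6 we fix $0<q,t<1$. Let $\mathbb Y$ be the set of partitions, and write $\lambda\nearrow\rho$ if $\rho$ is $\lambda$ with one box added. The edge multiplicities $\kappa(\lambda,\rho)>0$ are defined by the Pieri rule $P_{(1)}P_\lambda=\sum_\rho\kappa(\lambda,\rho)P_\rho$ for Macdonald functions [Mac95, Ch. VI].

For a box $\square=(i,j)$ put $\chi(\square)=q^{j-1}t^{1-i}$. Let $n(\lambda)=\sum_i(i-1)\lambda_i$ and
$$[z]_\lambda=\prod_{\square\in\lambda}(1-z\chi(\square)),\qquad c_\lambda=\prod_{\square\in\lambda}(1-q^{\rm arm}t^{{\rm leg}+1}),\qquad c'_\lambda=\prod_{\square\in\lambda}(1-q^{{\rm arm}+1}t^{\rm leg}).$$
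We write $(u)_\infty=\prod_{n\ge0}(1-uq^n)$ and $(u;q,t)_\infty=\prod_{m\ge0}(ut^m)_\infty$, and we set
$$\vartheta(u)=(u)_\infty(q/u)_\infty,\qquad g(u)=\frac{(u)_\infty(qu/t)_\infty}{(tu)_\infty(qu)_\infty}.$$
Note that $\vartheta(qu)=-u^{-1}\vartheta(u)$. A sign $\pm$ in an argument means the product over both signs.

If $\ell(\lambda)\le N$ and $v_i=q^{\lambda_i}t^{1-i}$, then the row-wise product formulas for $c_\lambda,c'_\lambda$ [Rai05, §2] give
$$\frac{[t^N]_\lambda}{c_\lambda c'_\lambda}={\rm const}\cdot\prod_{i\le N}(qt^{N-1}v_i)_\infty\prod_{i<l\le N}g(v_i/v_l),\tag{2.1}$$
with a constant independent of $\lambda$.

### 2.2. Measures

**Definition 2.1.** A pair $(z,z')\in\mathbb C^2$ is *admissible* if
$$\mathsf q(\square)^2:=(1-z\chi(\square))(1-z'\chi(\square))>0\quad\text{for all boxes }\square.$$

There are three series of admissible pairs:

- $z'=\bar z\notin\mathbb R$;
- $z,z'\le0$;
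- $z,z'>0$, and the closed interval between them contains no number $\chi(\square)^{-1}$.

In the last case $t<z/z'<1/t$, because every interval $[u,u/t]$ with $u>0$ contains such a number.

For an admissible pair and $0<\xi<1$ with $\xi zz'<1$, set
$$M(\lambda)=\frac{(\xi;q,t)_\infty(\xi zz';q,t)_\infty}{(\xi z;q,t)_\infty(\xi z';q,t)_\infty}\;\xi^{|\lambda|}\,\frac{t^{2n(\lambda)}[z]_\lambda[z']_\lambda}{c_\lambda c'_\lambda}.\tag{2.2}$$
This is the Macdonald measure with two principal specializations. It is a probability measure by the Cauchy identity and [Mac95, VI (6.17)].

### 2.3. Jump rates

For $\lambda\nearrow\rho$, with the box $\square=\rho/\lambda$ in row $i$, put
$$Q_{\lambda\rho}=\xi\,\mathsf q(\square)^2\,\kappa(\lambda,\rho)\,t^{i-1}\frac{c_\lambda}{c_\rho},\qquad Q_{\rho\lambda}=\kappa(\lambda,\rho)\,t^{1-i}\frac{c'_\rho}{c'_\lambda}.\tag{2.3}$$
The other off-diagonal entries of $Q$ vanish, and its rows sum to zero. Clearly $M(\lambda)Q_{\lambda\rho}=M(\rho)Q_{\rho\lambda}$. The role of the level $|\lambda|$ is played by
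$$E(\lambda)=(1-q)\sum_{\square\in\lambda}\chi(\square).$$

**Lemma 2.2.**

1. *If $z=t^N$ and $\ell(\lambda)\le N$, the rates of adding and of removing a box in row $i\le N$ are*
$$\xi(1-z'v_i)\prod_{l\le N,\,l\ne i}\frac{tv_i-v_l}{v_i-v_l}\qquad\text{and}\qquad(1-t^{N-1}v_i)\prod_{l\le N,\,l\ne i}\frac{t^{-1}v_i-v_l}{v_i-v_l}.$$
2. *For all $z,z'$, the total downward rate at $\lambda$ is $E(\lambda)$. The total upward rate is $\alpha+\xi zz't^{-1}E(\lambda)$, where $\alpha=\xi(1-z)(1-z')/(1-t)$.*

*Proof.* The first expression is the Pieri rule for the polynomials $P_\lambda/P_\lambda(1,t,\dots,t^{N-1})$ [Mac95, VI §6]. The second follows from reversibility, (2.1), and
$$\frac{g(qu)}{g(u)}=\frac{(1-qu)(1-tu)}{(1-u)(1-qu/t)}.$$
For $z=t^N$, part 2 follows by taking $T=t^{\pm1}$ in the identities
$$\sum_i\prod_{l\ne i}\frac{Tv_i-v_l}{v_i-v_l}=\frac{1-T^N}{1-T},\qquad\sum_iv_i\prod_{l\ne i}\frac{Tv_i-v_l}{v_i-v_l}=T^{N-1}\sum_iv_i.$$
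The total rates are polynomial in $z$, so part 2 holds in general. ∎

Thus $Q$ is conjugate to $\sqrt\xi(\mathsf U+\mathsf D)-(1+\xi zz'/t)E-\alpha$. Here $\mathsf U$ and $\mathsf D$ are the up and down operators built as in [Pet13, §3] from $\mathsf q$ and the self-dual Macdonald multiplicities. They do not satisfy the $\mathfrak{sl}(2)$ relations.

**Proposition 2.3.** *The process with rates $Q$ is non-explosive if and only if $\xi zz'\le t$.*

*Proof.* Since $M$ is a reversible probability measure, non-explosion is equivalent to recurrence of the jump chain [Nor97, §3.5]. This chain is the random walk with conductances $M(\lambda)Q_{\lambda\rho}$.

Let $C_n$ be the total conductance between levels $n-1$ and $n$. By Lemma 2.2,
$$C_{n+1}=\alpha M(\mathbb Y_n)+\xi zz't^{-1}C_n.$$
If $\xi zz'\le t$, then $C_n\le\alpha$, and the Nash-Williams criterion gives recurrence.

If $\xi zz'>t$, the conductances $M(1^n)E(1^n)$ along one-column diagrams have order $(\xi zz'/t)^n$. This ray has finite resistance, so the walk is transient. ∎

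In the non-explosive case we denote by $\mathsf A$ the generator in $\ell^2(\mathbb Y,M)$. It is the Friedrichs extension of $Q$ from finitely supported functions [KL12].

Put $a=\xi^{-1/2}>1$, and order the parameters so that $|z|\le|z'|$. Inspection of the three series shows that $\xi zz'\le t$ implies
$$|z'|<a\ \text{ or }\ z'\le-a,\qquad\text{and}\qquad|z|<R:=\min(a,\,a^2/|z'|).\tag{2.4}$$

## 3. Eigenfunctions

### 3.1. Interpolation functions

Let $x_i^0=at^{1-i}$. Let $\mathbb X_N$ be the set of sequences $x=(x_1,x_2,\dots)$ of nonzero complex numbers with $x_i=x_i^0$ for $i>N$. On $\mathbb X=\bigcup_N\mathbb X_N$ consider the algebra $\mathbb A$ generated by
$$p_r(x)=\sum_{i\ge1}\big(x_i^r+x_i^{-r}-(x_i^0)^r-(x_i^0)^{-r}\big),\qquad\deg p_r=r\ge1.$$
Restriction to $\mathbb X_N$ maps $\mathbb A$ onto the symmetric polynomials in $X_i=x_i+x_i^{-1}$, $i\le N$. It is bijective in degrees at most $N$.

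For $\mu\in\mathbb Y$ define
$$I_\mu(x)=\sum_T\psi_T\prod_{\square\in\mu}\Big(X_{T(\square)}-a\chi(\square)t^{1-T(\square)}-\big(a\chi(\square)t^{1-T(\square)}\big)^{-1}\Big),$$
$$P^*_\mu(\lambda)=\sum_T\psi_T\prod_{\square\in\mu}t^{T(\square)-1}\big(q^{-\lambda_{T(\square)}}-\chi(\square)^{-1}\big).$$
The sums run over reverse tableaux of shape $\mu$, and $\psi_T$ are Macdonald's tableau weights. Both sums are finite, because the factor of the box $(1,1)$ vanishes when its entry is large.

On $\mathbb X_N$, the function $I_\mu$ is Okounkov's $BC_N$ interpolation polynomial with parameter $at^{1-N}$ [Oko98, (5.3)]. Its top term is $P_\mu(X_1,\dots,X_N)$, so the $I_\mu$ form a basis of $\mathbb A$. The function $P^*_\mu$ is the interpolation Macdonald polynomial with parameters $(q^{-1},t^{-1})$. It vanishes at $\lambda$ unless $\mu\subseteq\lambda$, and $P^*_\mu(\mu)\ne0$.

### 3.2. The functions $\mathfrak M_x$

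**Definition 3.1.** For $x\in\mathbb X$ and $\lambda\in\mathbb Y$, let
$$\mathfrak M_x(\lambda)=\sum_{\mu\subseteq\lambda}\frac{a^{|\mu|}c_\mu}{t^{n(\mu)}[z]_\mu[z']_\mu}\,\frac{P^*_\mu(\lambda)}{P^*_\mu(\mu)}\,I_\mu(x),\qquad\varepsilon(x)=-\sqrt\xi\,p_1(x).\tag{3.1}$$

For admissible $(z,z')$, the functions $x\mapsto\mathfrak M_x(\lambda)$ form a basis of $\mathbb A$, by triangularity. The element $K_\lambda(x)=[z]_\lambda[z']_\lambda\mathfrak M_x(\lambda)$ of $\mathbb A$ is polynomial in $z,z'$.

We use two known facts. Let $z=t^N$ and $\ell(\lambda)\le N$.

**(K1)** On $\mathbb X_N$, the function $\mathfrak M_x(\lambda)$ is the Koornwinder polynomial of index $\lambda$ with parameters $(at^{1-N},z'/a,0,0)$, normalized to equal $1$ at $x^0$. This is the binomial formula of [Oko98], [Rai05, §5] with two parameters sent to zero.

**(K2)** These normalized polynomials satisfy the Pieri formula $(Q\mathfrak M_x)(\lambda)=-\varepsilon(x)\mathfrak M_x(\lambda)$, with the rates of Lemma 2.2(1). See [vDE16, Theorem 1 and the remark after it], whose operator $H$ is $aQ$. The identity is rational in the parameters.

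**Proposition 3.2.** *For admissible $(z,z')$ and every $x\in\mathbb X$, one has $Q\mathfrak M_x=-\varepsilon(x)\mathfrak M_x$.*

*Proof.* At fixed $x$ and $\lambda$, both sides are rational in $(z,z')$. By (K2) they agree for $z=t^N$ and all large $N$. ∎

## 4. The spectral measure

### 4.1. Koornwinder measures

For $t_0\ge0\ge t_1$ put
$$\Delta_N(x)=\prod_{i\le N}\frac{(x_i^{\pm2})_\infty}{(t_0x_i^\pm)_\infty(t_1x_i^\pm)_\infty}\prod_{i<l\le N}\frac{(x_i^\pm x_l^\pm)_\infty}{(tx_i^\pm x_l^\pm)_\infty},\qquad Z_N=\prod_{i\le N}\frac{(q)_\infty(t^i)_\infty(t_0t_1t^{i-1})_\infty}{(t)_\infty}.$$
A *string* at $u\in\{t_0,t_1\}$ is a finite, possibly empty, sequence $u_1=uq^{n_1}$, $u_{j+1}=tu_jq^{n_{j+1}}$ with integers $n_j\ge0$, all of whose terms have modulus greater than $1$.

Take one string at $t_0$ and one at $t_1$, of total length $N-k$ with $k\ge0$. Compute the iterated residue of $\Delta_N\prod dx_i/x_i$ along them in $N-k$ variables, and multiply by $Z_N/(2^kk!)$. Regard the result as a density in the remaining $k$ variables, with respect to the Haar probability measure on the torus. Let $\mathsf m_N^{t_0,t_1}$ be the sum of these measures over all pairs of strings.

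For generic parameters the residues are explicit products. For the others these products are extended by continuity. Points are taken modulo permutations and inversions of the variables.

**Theorem 4.1** (Stokman [Sto00, §§3 and 5 of the arXiv version]). *The measure $\mathsf m_N^{t_0,t_1}$ is a probability measure, and the Koornwinder polynomials with parameters $(t_0,t_1,0,0)$ are orthogonal with respect to it.*

We abbreviate $\mathsf m_k=\mathsf m_k^{0,0}$. This measure lives on the torus.

### 4.2. Definition of the spectral measure

A *label* is a pair $(k,\nu)\in\mathbb Z_{\ge0}\times\mathbb Y$ with $at^{-k}q^{\nu_1}>1$. Given a label, put
$$s=at^{-k},\qquad y_j=st^{1-j}q^{\nu_j},\qquad\ell=k+\ell(\nu).$$
Note that $y_j>t^{1-j}$. Let $\mathcal S_{k,\nu}$ consist of the points $x=(x_1,\dots,x_k,y_1,y_2,\dots)$ with $(x_1,\dots,x_k)$ in the support of $\mathsf m_k$. If $z'\le-a$, use the support of $\mathsf m_k^{0,z'/a}$ instead.

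Put $\mathcal S=\bigsqcup\mathcal S_{k,\nu}$. The algebra $\mathbb A$ separates its points, since $X_i\le2$ exactly for $i\le k$. Define
$$\Gamma(y)=\prod_{j\ge1}(1-y_j^{-2})\prod_{j<l}g\Big(\frac1{y_jy_l}\Big),\qquad h(u)=\frac{\prod_{j\ge1}g(u^\pm/y_j)}{\vartheta(tsu^\pm)},$$
$$W_{k,\nu}=\frac{\Gamma(y)}{c_\nu c'_\nu\prod_{i\le k}(t^i)_\infty}\prod_{\square=(i,j)\in\nu}\frac{t^{2(k+i-1)}}{(s\chi(\square))^2},\qquad G(w;x)=\prod_{i\ge1}\frac{(wt^{1-i})_\infty}{(wx_i^\pm/a)_\infty}.$$
On $\mathcal S_{k,\nu}$ we have
$$G(w;x)=\prod_{i\le k}\frac{(wt^{1-i})_\infty}{(wx_i^\pm/a)_\infty}\cdot\frac{[wt^{-k}]_\nu}{\prod_{j\ge1}(w/(ay_j))_\infty},\tag{4.1}$$
which is holomorphic for $|w|<R$. The Taylor coefficients of $G$ belong to $\mathbb A$, because
$$\log G(w;x)=\sum_{r\ge1}\frac{w^r}{r(1-q^r)}\Big(a^{-r}p_r(x)+\frac{\xi^r}{1-t^r}\Big).\tag{4.2}$$

**Definition 4.2.** For $z,z'$ satisfying (2.4), let $\sigma$ be the measure on $\mathcal S$ whose restriction to $\mathcal S_{k,\nu}$ is
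$$(\xi zz';q,t)_\infty\,G(z;x)\,G(z';x)\,W_{k,\nu}\prod_{i\le k}h(x_i)\;\mathsf m_k(dx).\tag{4.3}$$
If $z'\le-a$, the product $\prod_{i\le k}(z'x_i^\pm/a)_\infty^{-1}\,\mathsf m_k$ occurring here is replaced by $\mathsf m_k^{0,z'/a}$.

For admissible parameters the density in (4.3) is positive almost everywhere. Indeed, $g>0$ on $(-\infty,t)$, and $h$ is a squared modulus on the circle and is positive on the negative axis. The numerators in (4.1) for $w=z$ and $w=z'$ multiply to a product of factors $\mathsf q(\square)^2$, and the denominators multiply to a positive number.

On $\mathcal S$, every term of $\varepsilon(x)=\sqrt\xi\sum_i(x_i^0+1/x_i^0-X_i)$ is nonnegative. Looking at the term $i=\ell$, we get for $\ell\ge1$
$$t^{1-\ell}(1-\sqrt\xi)\min(1-q,1-\sqrt\xi)\le\varepsilon(x)\le Ct^{-\ell}.\tag{4.4}$$
Likewise $|f(x)|\le C_ft^{-d\ell}$ for $f\in\mathbb A$ of degree $d$. There are finitely many labels with a given $\ell$, so the sets $\{\varepsilon\le L\}$ are compact.

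### 4.3. Degenerate parameters

**Proposition 4.3.** *If $z'\le0$ and $z=t^N<R$, then $\sigma=\mathsf m_N^{t_0,t_1}$ with $t_0=at^{1-N}$ and $t_1=z'/a$.*

*Proof.* This is an identity between explicit products, so we may assume the parameters generic. The strings at $t_0$ of length $r=N-k$ are the sequences $(y_r,\dots,y_1)$ for labels $(k,\nu)$ with $\ell\le N$. By (4.1), $G(t^N;x)$ vanishes on all other components.

**1.** The parameter $t_1$ enters $Z_N\Delta_N$ only through the factor
$$\prod_{i\le N}\frac{(z't^{1-i})_\infty}{(z'x_i^\pm/a)_\infty}=(\xi z't^N;q,t)_\infty\,G(z';x).$$
After the residues along the string at $t_0$ are taken, the density is $\Delta_k$ with parameters $(0,t_1)$ times a function without poles on the negative axis. So the strings at $t_1$ produce exactly the replacement in Definition 4.2. It remains to treat $t_1=0$.

**2.** Let $m_r(\nu)$ be the mass of the atom $(y_1,\dots,y_r)$ of $\mathsf m_r^{t_0,0}$. We claim that
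$$m_r(\nu)=\frac{t^{2n(\nu)}[t^r]_\nu}{c_\nu c'_\nu\prod_{\square\in\nu}(s\chi(\square))^2}\cdot\frac{\Gamma(y)}{\prod_{j\ge1}(t/(t_0y_j))_\infty}.\tag{4.5}$$

First let $\nu=\varnothing$. Telescoping gives $\Gamma(y)=(s^{-2};q,t)_\infty$, so the right side is $\prod_{j\le r}(t^{j-1}s^{-2})_\infty$. After the residues at $t_0,\dots,t_0t^{r-1}$, the next variable has weight
$$\frac{(x^{\pm2})_\infty(tx^\pm/u)_\infty}{(ux^\pm)_\infty(tx^\pm/t_0)_\infty},\qquad u=t_0t^r.$$
Taking the residue at $x=u$ and multiplying by $Z_{r+1}/Z_r$ gives
$$\frac{m_{r+1}(\varnothing)}{m_r(\varnothing)}=\frac{(u^{-2})_\infty(tu^{-2})_\infty}{(t^{r+1}u^{-2})_\infty}.$$
Since $s=t_0t^{r-1}$, this proves (4.5) for $\nu=\varnothing$ by induction on $r$.

For general $\nu$, use $(u)_\infty=\vartheta(u)/(q/u)_\infty$ to write
$$\Delta_r(y)=\Theta(y)\prod_{j\le r}(1-y_j^{-2})(qy_j^\pm/t_0)_\infty\prod_{j<l\le r}g(y_j/y_l)\,g\Big(\frac1{y_jy_l}\Big),$$
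$$\Theta(y)=\prod_{j\le r}\frac{\vartheta(y_j^2)}{\vartheta(t_0y_j^\pm)}\prod_{j<l\le r}\frac{\vartheta(y_ly_j^\pm)}{\vartheta(ty_ly_j^\pm)}.$$
Only $\Theta$ is singular at the strings. The shift $y_j\mapsto qy_j$ multiplies $\Theta$ by $t^{2(j-1)}y_j^{-2}$. Hence its residue at $\nu$ equals its residue at $\varnothing$ times $t^{2n(\nu)}\prod_\square(s\chi(\square))^{-2}$.

By (2.1), the factors $(qy_j/t_0)_\infty$ and $g(y_j/y_l)$ give a constant times $[t^r]_\nu/(c_\nu c'_\nu)$. The remaining factors give a constant times the last fraction of (4.5), because of the telescoping identity
$$\prod_{l>r}g(u/y_l)=(tu/t_0)_\infty(qu/t_0)_\infty.\tag{4.6}$$
This proves (4.5).

**3.** The same rewriting, together with (4.6), shows that each remaining variable $u=x_i$ carries the additional factor
$$\frac1{(t_0u^\pm)_\infty}\prod_{j\le r}\frac{(y_j^\pm u^\pm)_\infty}{(ty_j^\pm u^\pm)_\infty}=t^{2|\nu|}\frac{(qu^\pm/t_0)_\infty}{\vartheta(tsu^\pm)}\prod_{j\le r}g(u^\pm/y_j)=\frac{t^{2|\nu|}h(u)}{(t^Nu^\pm/a)_\infty}.$$
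Finally, $Z_N/(Z_rZ_k)=\prod_{i\le k}(t^{N+1-i})_\infty/(t^i)_\infty$. Multiplying these expressions by (4.5), and using $t/t_0=t^N/a$ and (4.1), we obtain $G(t^N;x)W_{k,\nu}\prod_ih(x_i)\,\mathsf m_k$. ∎

### 4.4. Estimates

Put $\gamma=(\log t)^2/\log(1/q)$.

**Lemma 4.4.** *Let either $|z'|\le z_0'<a$, or $z'=-z_0'\le-a$. Let $|z|\le z_0<R$ and $|w|\le w_0<R$. On $\mathcal S_{k,\nu}$, the density of $\sigma$ has a majorant, independent of $z$ and $z'$, with integral at most*
$$e^{-\frac23\gamma k^3+C(k^2+1)}\prod_{(i,j)\in\nu}\xi\,t^{2(k+i-1)}(at^{i-1}+z_0)(at^{i-1}+z_0').\tag{4.7}$$
*Moreover,*
$$|G(w;x)|\le e^{\frac16\gamma k^3+C(k^2+1)}\prod_{(i,j)\in\nu}t^{1-k-i}(t^{i-1}+w_0).\tag{4.8}$$
*The constant $C$ does not depend on the label.*

*Proof.* The definition of a label gives $\nu_1\le C(k+1)$. In each column the leg lengths are distinct, so $1/(c_\nu c'_\nu)\le C^{\nu_1}$.

Since $y_j>t^{1-j}$, the quantities $\Gamma(y)$ and $\prod_j|g(x_i^\pm/y_j)|$ are bounded uniformly in the label. The reciprocals of the denominators in (4.1) that occur in $\sigma$ or in $G(w;x)$ are bounded by $C^{k+1}$.

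The bound $\log(-u)_\infty\le(\log u)^2/(2\log(1/q))+C(\log u+1)$ for $u\ge1$ gives
$$\prod_{i\le k}|(wt^{1-i})_\infty|\le e^{\gamma k^3/6+C(k^2+1)}$$
for bounded $w$. For $\square=(i,j)$ we have $1+|w|t^{-k}\chi(\square)\le t^{1-k-i}(t^{i-1}+|w|)$. This proves (4.8).

Write $ts=q^{-m}\eta_0$ with $m\in\mathbb Z$ and $q<\eta_0\le1$. Then
$$\vartheta(tsu^\pm)=\eta_0^{2m}q^{-m(m+1)}(\eta_0u^\pm)_\infty(qu^\pm/\eta_0)_\infty.$$
One of $\eta_0$ and $q/\eta_0$ is at most $\sqrt q$. Call the other one $\eta$. For $u$ on the circle or on the negative axis, we get
$$\vartheta(tsu^\pm)\ge e^{\gamma k^2-C(k+1)}(\eta u^\pm)_\infty.$$
Since $\mathsf m_k^{\eta,t_1}$ has mass one, for $t_1\le0$ we have
$$\int\prod_{i\le k}(\eta x_i^\pm)_\infty^{-1}\,d\mathsf m_k^{0,t_1}=\prod_{i\le k}(\eta t_1t^{i-1})_\infty^{-1}\le1.$$
So the factors $h(x_i)$ contribute at most $e^{-\gamma k^3+C(k^2+1)}$. The first $k$ rows of $G(z;x)G(z';x)$ contribute at most $e^{\gamma k^3/3+C(k^2+1)}$.

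A box of $\nu$ contributes at most
$$\xi t^{2(k+i-1)}(t^k/\chi+z_0)(t^k/\chi+z_0'),$$
and $t^k/\chi=a/(s\chi)<at^{i-1}$. This proves (4.7). ∎

We shall sum over $\nu$ column by column. If $\beta_i\ge0$ and $\limsup\beta_i<1$, then
$$\sum_{\nu:\,(k,\nu)\text{ a label}}\ \prod_{(i,j)\in\nu}\beta_i\le\Big(\sum_{n\ge0}\beta_1\cdots\beta_n\Big)^{C(k+1)}\le C_1^{k+1}.\tag{4.9}$$
Take $\beta_i=Ct^{2i}$ and use $t^{-d\ell}\le t^{-dk-d|\nu|}$. It follows that every $f\in\mathbb A$ is integrable with respect to $\sigma$, with a locally uniform majorant. Hence $\int f\,d\sigma$ is holomorphic in $z$ for $|z|<R$, and jointly holomorphic for $|z|,|z'|<a$.

## 5. Diagonalization of the generator

### 5.1. Main theorem

For finitely supported $f$ on $\mathbb Y$, put
$$(\mathcal Ff)(x)=M(\varnothing)^{-1/2}\sum_\lambda f(\lambda)\,\mathfrak M_x(\lambda)\,M(\lambda).$$
The image of $\mathcal F$ is $\mathbb A$. Reversibility and Proposition 3.2 give $\mathcal FQf=-\varepsilon\,\mathcal Ff$.

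**Theorem 5.1.** *Let $0<q,t,\xi<1$, and let $(z,z')$ be admissible with $\xi zz'\le t$. Then $\sigma$ is a probability measure, and $\mathcal F$ extends to a unitary operator from $\ell^2(\mathbb Y,M)$ onto $L^2(\mathcal S,\sigma)$. It transforms $\mathsf A$ into multiplication by $-\varepsilon$. In particular, the transition probabilities are*
$$\mathbb P_\tau(\lambda,\rho)=\frac{M(\rho)}{M(\varnothing)}\int_{\mathcal S}e^{-\tau\varepsilon(x)}\,\mathfrak M_x(\lambda)\,\mathfrak M_x(\rho)\,\sigma(dx),\qquad\tau\ge0.\tag{5.1}$$

### 5.2. Orthogonality

**Proposition 5.2.** *Formula (5.1) holds at $\tau=0$. Hence $\sigma$ has mass one and $\mathcal F$ is an isometry.*

*Proof.* Consider the functions $\sigma(\mathcal S)-1$ and $\int K_\lambda K_\rho\,d\sigma$ for $\lambda\ne\rho$. Fix $z'\le0$. They are holomorphic in $|z|<R$. By Proposition 4.3, Theorem 4.1 and (K1), they vanish at $z=t^N$ for all large $N$. So they vanish identically in $z$. Joint holomorphy extends this to the bidisc $|z|,|z'|<a$, and thus to all parameters in (2.4).

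Let $n_\lambda=\int\mathfrak M_x(\lambda)^2\,d\sigma$. For $\lambda\nearrow\rho$, compute $\int\varepsilon\,\mathfrak M_x(\lambda)\mathfrak M_x(\rho)\,d\sigma$ in two ways by Proposition 3.2. This gives $Q_{\lambda\rho}n_\rho=Q_{\rho\lambda}n_\lambda$. Hence $M(\lambda)n_\lambda$ is constant, and $n_\varnothing=1$. ∎

### 5.3. Completeness

Elements of $\mathbb A$ are unbounded on $\mathcal S$, so their density needs an argument. We use the functions $G(t^N;\cdot)$ as cutoffs.

**Proposition 5.3.** *If $\xi zz'<t$, then $\mathbb A$ is dense in $L^2(\mathcal S,(1+\varepsilon)\sigma)$.*

*Proof.* Fix $N$ with $t^N<R$, and let $\mathcal S_{\le N}$ be the compact union of the components with $\ell\le N$.

**1.** Write $H(u;x)=G(u;x)/G(tu;x)=\sum_rH_r(x)u^r$. By (4.2), $H_r\in\mathbb A$. Telescoping (4.1) along columns, we get on $\mathcal S_{k,\nu}$
$$H(u;x)=\frac{\prod_{j\ge1}(1-uq^{j-1}t^{1-k-\nu'_j})}{(tu)_\infty}\prod_{i\le k}\frac{(tux_i^\pm/a)_\infty}{(ux_i^\pm/a)_\infty}\prod_{j\ge1}\frac{(tu/(ay_j))_\infty}{(u/(ay_j))_\infty}.$$
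Cauchy's estimate on a fixed small circle gives
$$|H_r(x)|\le C_r\,e^{C(k^2+1)}\,t^{-|\nu|}.\tag{5.2}$$
The point is that the exponent of $t$ does not depend on $r$.

On $\mathbb X_N$, the function $H$ is a scalar series times $\prod_{i\le N}(tux_i^\pm/a)_\infty/(ux_i^\pm/a)_\infty$. So the top term of $H_r$ is a nonzero multiple of the one-row Macdonald polynomial $P_{(r)}(X_1,\dots,X_N)$. Products of $N$ one-row polynomials, with $P_{(0)}=1$ allowed, span all symmetric polynomials in $N$ variables [Mac95, VI §§2, 6]. Therefore the products $f=H_{r_1}\cdots H_{r_N}$ span the restriction of $\mathbb A$ to $\mathbb X_N$.

**2.** Since $\xi zz'<t$, we can choose $w_0\in(t^N,R)$ with $\xi zz'w_0^2<t^{2N+1}$. Let $f$ be a product as above. By Lemma 4.4, (4.4) and (5.2),
$$\int_{\mathcal S_{k,\nu}}\sup_{|w|\le w_0}|G(w;x)f(x)|^2\,(1+\varepsilon)\,d\sigma\le e^{-\frac13\gamma k^3+C(k^2+1)}\prod_{(i,j)\in\nu}\beta_i,$$
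where
$$\beta_i=\xi\,t^{-2N-1}(at^{i-1}+|z|)(at^{i-1}+|z'|)(t^{i-1}+w_0)^2.$$
Here $\lim\beta_i=\xi zz'w_0^2t^{-2N-1}<1$. By (4.9), the sum over all labels is finite.

Cauchy's estimates now show that the Taylor series of $w\mapsto G(w;\cdot)f$ converges in $L^2((1+\varepsilon)\sigma)$ at $w=t^N$. Its coefficients lie in $\mathbb A$. Hence $G(t^N;\cdot)f$ lies in the closure of $\mathbb A$.

**3.** By (4.1), $G(t^N;\cdot)$ vanishes outside $\mathcal S_{\le N}$, and it is continuous and nowhere zero on $\mathcal S_{\le N}$. By step 1 and the Stone–Weierstrass theorem, the closure of $\mathbb A$ contains every continuous function supported on $\mathcal S_{\le N}$. Since $N$ can be taken arbitrarily large, the claim follows. ∎

### 5.4. End of the proof

The following lemma lets us pass to limits in the parameters.

**Lemma 5.4.** *If (5.1) holds for all $\tau\ge0$, then all assertions of Theorem 5.1 hold.*

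*Proof.* Formula (5.1) says that $\mathcal F$ is an isometry and that $e^{\tau\mathsf A}=\mathcal F^*e^{-\tau\varepsilon}\mathcal F$. Therefore
$$\|e^{-\tau\varepsilon}\mathcal Ff\|^2=(e^{2\tau\mathsf A}f,f)=\|\mathcal F^*e^{-\tau\varepsilon}\mathcal Ff\|^2.$$
So the closed range of $\mathcal F$ is invariant under $e^{-\tau\varepsilon}$, and hence under the indicators of the compact sets $\{\varepsilon\le L\}$. It contains $\mathbb A$. By Stone–Weierstrass it is all of $L^2(\sigma)$. ∎

*Proof of Theorem 5.1.* First let $\xi zz'<t$. By Propositions 5.2 and 5.3, $\mathcal F$ is unitary. For finitely supported $f$,
$$(f,f)-(Qf,f)=\int(1+\varepsilon)|\mathcal Ff|^2\,d\sigma.$$
By Proposition 5.3, the closure of this form is the full form of multiplication by $1+\varepsilon$. Since $\mathsf A$ is the Friedrichs extension, $\mathcal F\mathsf A\mathcal F^{-1}=-\varepsilon$.

Now let $\xi zz'=t$. Approximate $(z,z')$ by admissible pairs with $\xi zz'<t$, as follows:

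- if $z,z'<0$, decrease $|z|$;
- if $0<z<z'$, decrease $z'$;
- otherwise, use nonreal conjugate pairs.

The right side of (5.1) converges by §4.4. The left side converges because the rates converge and the limiting process does not explode. Apply Lemma 5.4. ∎

## 6. Applications

### 6.1. The spectrum

For $\nu\in\mathbb Y$ put $x(\nu)=(at^{1-i}q^{\nu_i})_{i\ge1}$ and $\mathfrak M_\nu=\mathfrak M_{x(\nu)}$.

**Corollary 6.1.** *Under the assumptions of Theorem 5.1:*

1. *The functions $\mathfrak M_\nu$ with $q^{2\nu_1}>\xi$ are orthogonal eigenfunctions of $\mathsf A$. Their squared norms are $M(\varnothing)/\sigma(\{x(\nu)\})$, and their eigenvalues are*
$$-(1-q)\sum_{\square\in\nu}\Big(\chi(\square)-\frac{\xi}{q\chi(\square)}\Big).$$
*If $|z'|<a$, they span the pure point subspace.*
2. *There is no singular continuous spectrum. The absolutely continuous spectrum of $-\mathsf A$ is nonempty and begins at $(1-\sqrt\xi)^2$. In particular, $\mathsf A$ has no eigenbasis.*
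3. *The spectral gap is $(1-q)(1-\xi/q)$ if $\xi<q^2$, and $(1-\sqrt\xi)^2$ otherwise.*

*Proof.* The components with $k=0$ are the atoms $x(\nu)$, and for $|z'|<a$ there are no other atoms. On each torus of positive dimension, $\varepsilon$ is a constant minus $\sqrt\xi\sum_iX_i$, so it maps $\sigma$ to an absolutely continuous measure.

All terms of $\varepsilon$ are nonnegative. If $k\ge1$, the first term is at least $(1-\sqrt\xi)^2$, and this value of $\varepsilon$ is attained on $\mathcal S_{1,\varnothing}$. If $k=0$ and $\nu\ne\varnothing$, then $\xi<q^2$ and the first term is at least $(1-q)(1-\xi/q)$. This value is attained at $\nu=(1)$, and it is smaller than $(1-\sqrt\xi)^2$. ∎

### 6.2. The Hall–Littlewood graph

Formulas (2.2), (2.3) and (4.3) make sense at $q=0$, where the only labels are $(k,\varnothing)$. Lemma 2.2(2) persists by continuity, and so does the proof of non-explosion for $\xi zz'\le t$.

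**Theorem 6.2.** *Let $q=0$, $0<t,\xi<1$ and $z'=\bar z$, where $z\notin\{1,t,t^2,\dots\}$ and $\xi|z|^2\le t$. The elements $\mathfrak M_x(\lambda)$ of $\mathbb A$ have limits as $q\to0$, and Theorem 5.1 holds with these limits. The spectrum of $-\mathsf A$ consists of the simple eigenvalue $0$ and the absolutely continuous bands*
$$\Big[\sum_{i\le k}t^{1-i}(1-\sqrt\xi\,t^{i-1})^2,\ \ \sum_{i\le k}t^{1-i}(1+\sqrt\xi\,t^{i-1})^2\Big],\qquad k=1,2,\dots$$

*Proof.* Fix $K$. For small $q$, all labels with $k\le K$ have $\nu=\varnothing$. On these components $h(u)=(u^\pm/s)_\infty/(tsu^\pm)_\infty$, and the densities (4.3) converge uniformly as $q\to0$.

Take first $z=t^N$ with $N\ge|\lambda|$, and $-a<z'\le0$. On $\mathbb X_N$, the function $K_\lambda$ is $a^{|\lambda|}c_\lambda t^{-n(\lambda)}$ times a monic Koornwinder polynomial. That polynomial is obtained by Gram–Schmidt orthogonalization with respect to $\sigma$, and the limiting measure has a positive density almost everywhere on the $N$-torus. So it converges as $q\to0$.

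The element $K_\lambda$ has degree at most $|\lambda|$ in $\mathbb A$ and in each of $z,z'$. By interpolation, it converges for all $z,z'$, locally uniformly. The top terms of the limits are nonzero multiples of Hall–Littlewood polynomials, so the limits form a basis of $\mathbb A$.

Now let $q_n\to0$, and let $z_n\to z$ be nonreal with $\xi|z_n|^2\le t$. Apply (5.1) with parameters $(q_n,z_n,\bar z_n)$. The integrals
$$\int\varepsilon\,\mathfrak M_x(\lambda)^2\,d\sigma=-Q_{\lambda\lambda}\,M(\varnothing)/M(\lambda)$$
are bounded in $n$. By (4.4) and the Cauchy–Schwarz inequality, the components with $\ell>K$ contribute $O(t^K)$ to (5.1), uniformly in $n$. So the right side converges to its value at $q=0$. The left side converges by non-explosion. The proof of Lemma 5.4 applies without change, and the bands are the ranges of $\varepsilon$ on the tori. ∎

For a prime $p$, take $t=\xi=1/p$ and $z=0$. Then $M(\lambda)$ is proportional to $1/|\mathrm{Aut}\,A_\lambda|$, where $A_\lambda$ is the abelian $p$-group of type $\lambda$ [Mac95, Ch. II]. This is the Cohen–Lenstra measure. The process moves to each subgroup of index $p$ at rate $1$, and jumps upward at total rate $1/(p-1)$. Its spectral gap is $(1-p^{-1/2})^2$.

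### 6.3. The Jack limit

Let $t=q^\theta$, $z=q^{\zeta}$ and $z'=q^{\bar\zeta}$ with $\zeta$ nonreal. Let $q\to1$ at fixed $\xi$, and divide $Q$ by $(1-q)(1-\xi)$. The measure (2.2) and the rates (2.3) converge to the mixed $z$-measure and the jump rates on the Jack graph [Pet13, §9.4].

Every partition $\nu$ eventually satisfies $q^{2\nu_1}>\xi$, and its rescaled eigenvalue tends to $-|\nu|$. The rescaled continuous spectrum tends to $-\infty$. The sum (3.1) for $\mathfrak M_\nu(\lambda)$ converges termwise to the self-dual function $\mathfrak M'_\nu(\lambda)$ of [Pet13, §7.6]. Finally, (4.3) and (4.6) give $\sigma(\{x(\nu)\})/M(\nu)\to1$. So (5.1) turns, term by term, into the eigenfunction expansion of [Pet13].

### 6.4. A remark on the explosive range

Suppose that $t<\xi zz'<1$ and that (2.4) holds. The proof of Proposition 5.2 is unchanged. So is that of Proposition 5.3 once the weight $1+\varepsilon$ is dropped, with $t^{2N+1}$ replaced by $t^{2N}$. Hence $\mathcal F$ is still unitary, and it defines a self-adjoint extension of $Q$ annihilating the constants. In this range the rates alone do not determine a process, and we have not proved that this extension is Markovian.
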